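\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35truemm,left=28truemm,right=28truemm]{geometry}
\usepackage[all]{xy}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BAut}{BAut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bKK}{\mathbf{KK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
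\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\title{The Classifying Spaces of Reciprocal\\ Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the automorphism groups of reciprocal Kirchberg algebras have homotopy equivalent classifying spaces. The equivalence does not require the UCT, matches bundles over every paracompact space, and answers two questions of Sogabe. We also determine the unital UCT Kirchberg algebras $A$ for which $\Aut(A)$ has the homotopy type of a CW-complex. For each of them, we list all unital UCT Kirchberg algebras $B$ with $\BAut(B)\simeq\BAut(A)$.
\end{abstract}
\tableofcontents

\section{Introduction}
The theory of locally trivial bundles with a given C*-algebra $A$ as fiber is the homotopy theory of the classifying space $\BAut(A)$. For stabilized strongly self-absorbing algebras, this space is the subject of the Dadarlat--Pennig theory \cite{DP}. For a unital Kirchberg algebra $A$, M. Dadarlat \cite{D} found the formula
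\[\pi_i(\Aut(A))\cong KK^{i+1}(C_{u_A},A),\quad i\geq1,\]
where $C_{u_A}$ is the mapping cone of the unital map $u_A:\C\to A$. One would like to know how much of $A$ is remembered by $\BAut(A)$.

Starting from the pair $\cO_{n+1}$, $\mathbb{M}_n(\cO_\infty)$ studied in \cite{S1}, T. Sogabe \cite{S2} discovered that a unital UCT Kirchberg algebra $A$ with finitely generated K-groups has a partner $B$, its reciprocal algebra. It is characterized by $B\sim_{KK}D(C_{u_A})$ and $A\sim_{KK}D(C_{u_B})$, where $D$ denotes the Spanier--Whitehead K-dual. Within this class, $B$ is the only other algebra whose automorphism group has the same higher homotopy groups. The main theorem of \cite{S2} provides a natural bijection
\[R_{A,B}:[X,\BAut(A)]\to[X,\BAut(B)]\]
for finite CW-complexes $X$. No map between the classifying spaces is constructed there. Two questions are left open: whether the based homotopy sets also agree \cite[Rem. 1.10]{S2}, and whether $R_{B,A}$ is the inverse of $R_{A,B}$ \cite[Question 5.4]{S2}. Subsequently, K. Matsumoto and T. Sogabe \cite{MS1,MS2} used $\pi_1(\Aut(A))$ and $\pi_2(\Aut(A))$ as classifying invariants for Cuntz--Krieger algebras and other algebras with finitely generated K-groups, and U. Pennig and T. Sogabe \cite{PS} proved that K-duality preserves exact triangles.

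We show that $R_{A,B}$ comes from a homotopy equivalence. The only hypothesis we need is the existence of a dual.

\begin{dfn}\label{rec}
A separable nuclear C*-algebra is dualizable if it has a separable nuclear Spanier--Whitehead K-dual. Two dualizable unital Kirchberg algebras $A,B$ are reciprocal if there is a KK-equivalence from $D(C_{u_A})$ to $B$ which carries the dual of the evaluation $e_A:C_{u_A}\to\C$ to $u_B$.
\end{dfn}

Each dualizable $A$ has a unique reciprocal algebra $\widehat A$. For UCT algebras with finitely generated K-groups, it is the algebra of \cite{S2} (see Sec. \ref{dual}).

\begin{thm}[Sec. \ref{proofA}]\label{A}
Let $A$ and $B$ be reciprocal Kirchberg algebras, not assumed to satisfy the UCT. Then $\BAut(A)$ and $\BAut(B)$ have the homotopy type of CW-complexes, and there are homotopy equivalences
\[r_{A,B}:\BAut(A)\to\BAut(B),\qquad r_{B,A}\circ r_{A,B}\simeq\id.\]
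In the setting of \cite{S2}, the map $r_{A,B}$ induces $R_{A,B}$.
\end{thm}

\begin{cor}\label{Acor}
For reciprocal Kirchberg algebras $A$ and $B$, the following hold.
\begin{enumerate}
\item Over every paracompact Hausdorff space, there is a natural bijection between the isomorphism classes of locally trivial bundles with fiber $A$ and those with fiber $B$.
\item If CW-complexes are chosen as classifying spaces, then $[X,\BAut(A)]_0\cong[X,\BAut(B)]_0$ naturally in the pointed space $X$.
\item In the setting of \cite{S2}, one has $R_{A,B}^{-1}=R_{B,A}$.
\end{enumerate}
\end{cor}

\begin{rem}
That reciprocality dualizes the mapping cone sequence is Sogabe's observation \cite[Thm. 1.4]{S2}. We make it functorial in the $\infty$-categorical KK-theory of \cite{LN,BEL,Bu}. For this we identify the weak homotopy type of $\BAut(A)$ for every unital Kirchberg algebra (Thm. \ref{moduli}), a space-level form of the Kirchberg--Phillips theorem and of \cite{D}. A separate analytic argument (Thm. \ref{CW}) turns weak equivalences into homotopy equivalences.
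\end{rem}

For the converse problem, finite generation is too narrow a hypothesis. An example after \cite[Thm. 3.1]{S2} already shows that the dichotomy for homotopy groups fails without it. The appropriate class is the following.

\begin{dfn}
Let $\Lambda$ be a unital subring of $\Q$. A unital UCT Kirchberg algebra is $\Lambda$-finite if each of its K-groups is the direct sum of a finite group and a free $\Lambda$-module of finite rank.
\end{dfn}

\begin{thm}[Sec. \ref{proofB}]\label{B}
For a unital UCT Kirchberg algebra $A$, the following are equivalent.
\begin{enumerate}
\item $\Aut(A)$ has the homotopy type of a CW-complex.
\item $\pi_1(\Aut(A))$ and $\pi_2(\Aut(A))$ are countable.
\item $A$ is $\Lambda$-finite for some $\Lambda\subset\Q$.
\end{enumerate}
\end{thm}

In Sec. \ref{local} we attach to a $\Lambda$-finite algebra $A$ its $\Lambda$-reciprocal algebra $A^\Lambda$, with $A^\Z=\widehat A$. An algebra with finite K-groups is $\Lambda$-finite for every $\Lambda$.

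\begin{thm}[Sec. \ref{proofC}]\label{C}
Let $A$ be $\Lambda$-finite, and let $B$ be an arbitrary unital UCT Kirchberg algebra. Then $\BAut(A)$ and $\BAut(B)$ are homotopy equivalent if and only if $\pi_i(\Aut(A))\cong\pi_i(\Aut(B))$ for $i=1,2$. The algebras $B$ with this property are the following, listed up to isomorphism and without repetition.
\begin{enumerate}
\item If $\pi_1(\Aut(A))\oplus\pi_2(\Aut(A))$ is infinite, they are $A$ and $A^\Lambda$.
\item Otherwise exactly one of $A$ and $A^\Lambda$ has finite K-groups. If $F$ denotes this one, they are $F$ and the algebras $F^\Gamma$, where $\Gamma$ runs over all unital subrings of $\Q$.
\end{enumerate}
\end{thm}

\begin{rem}
When $A$ and $B$ both have finitely generated K-groups, the condition on homotopy groups is settled by \cite[Thm. 1.2]{S2}, and our proof uses that result. When the homotopy groups are uncountable, they no longer determine the classifying space, and infinitely many algebras may share one weak homotopy type (Sec. \ref{sharp}). We obtain no classification in that range.
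\end{rem}

\noindent{\bf Organization}
Sec. 2 collects the results that we quote. The weak homotopy type of $\BAut(A)$ is found in Sec. 3, and the CW property is treated in Sec. 4. We prove Thm. \ref{A} in Sec. 5 and Thm. \ref{B}, \ref{C} in Sec. 6. The appendix contains a lemma on countable abelian groups.

\section{Preliminaries}
\subsection{Notation}
Spaces of $*$-homomorphisms carry the point-norm topology. We write $\Hom_1(A,B)$ for the space of unital $*$-homomorphisms, $\End(A)=\Hom_1(A,A)$, and $\End(A)^\times$ for the subspace of KK-equivalences. The classifying space $\BAut(A)$ is the base of a universal numerable principal bundle. A space has CW type if it is homotopy equivalent to a CW-complex. Tensor products are minimal, and $\K$ denotes the compact operators.

\subsection{The $\infty$-category $\bKK$}
We use the following facts from \cite{Bu} (see also \cite{LN,BEL}). There is a stable symmetric monoidal $\infty$-category $\bKK$, whose tensor product is exact in each variable, with a symmetric monoidal functor from separable C*-algebras to $\bKK$. Its homotopy category is Kasparov's category. The functor factors through the coherent nerve of the topological category of separable C*-algebras. This nerve has finite limits, and the functor from it to $\bKK$ preserves them.

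We omit the functor from the notation and write $\one$ for the image of $\C$. Mapping cones become fibers in $\bKK$. For a finite complex $X$, the algebra $C(X)\otimes B$ becomes the cotensor of $B$ with $X$. Thus the natural map $\Hom(A,B)\to\Map(A,B)$ to the mapping space of $\bKK$ induces
\begin{equation}\label{cot}
[X,\Hom(A,B)]\to[X,\Map(A,B)]\cong KK(A,C(X)\otimes B),
\end{equation}
which sends a family of $*$-homomorphisms to its KK-class.

Let $\bN\subset\bKK$ be the full subcategory of objects equivalent to nuclear algebras. Each of them is equivalent to a Kirchberg algebra \cite[Prop. 8.4.5]{Ro}. By Thm. \ref{KP} below and the nuclearity of mapping cones, $\bN$ is a stable subcategory. It is also closed under $\otimes$.

The objects of the slice $\bN_{\one/}$ are the morphisms $u_A:\one\to A$. Its mapping space $\Map_1(A,B)$ is the homotopy fiber of $\Map(A,B)\to\Map(\one,B)$ over $u_B$. Since $\C$ is initial among unital algebras, the topological category of unital separable nuclear C*-algebras maps to $\bN_{\one/}$. Passing to corners and using the Kirchberg--Phillips theorem \cite[Thm. C]{G}, one sees that each object of $\bN_{\one/}$ is represented by a unital Kirchberg algebra, unique up to isomorphism. We use the same symbol for both. Under the UCT, the object is determined by $(K_0(A),[1_A]_0,K_1(A))$.

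Let $\cM$ be the maximal $\infty$-groupoid in $\bN_{\one/}$, regarded as a space, and let $\cM_A$ be the component of $A$. Its loop space is the union $\Map_1(A,A)^\times$ of the invertible components of $\Map_1(A,A)$.

\subsection{Homomorphisms of Kirchberg algebras}
\begin{thm}[{Kirchberg, Phillips; \cite[Thm. A, B]{G}}]\label{KP}
Let $Y$ be a $\sigma$-unital C*-algebra containing a full properly infinite projection. Let $C$ be a Kirchberg algebra, or let $C=\C$ and assume that $Y$ is $\cO_\infty$-stable.
\begin{enumerate}
\item Each $x\in KK(C,Y)$ is the class of a full $*$-homomorphism. This can be chosen unital if $C,Y$ are unital and $x_*[1_C]_0=[1_Y]_0$.
\item Two full $*$-homomorphisms $C\to Y$ with the same KK-class are asymptotically unitarily equivalent, provided that $Y$ is stable or both maps are unital.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Prop. 5.8]{D}, see also \cite[Sec. 2.6]{S2}}]\label{Dad}
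For a unital Kirchberg algebra $A$ and a compact metrizable space $X$, the map $[X,\Aut(A)]\to[X,\End(A)]$ is a bijection onto the invertible elements of this monoid.
\end{thm}

We put $\Pi(A):=(\pi_1(\Aut(A)),\pi_2(\Aut(A)))$, a $\Z/2$-graded group. By Dadarlat's formula it contains all higher homotopy groups of $\Aut(A)$.

\begin{thm}[{\cite[Thm. 1.2, Rem. 1.6]{S2}}]\label{Sog}
Let $A$ be a unital UCT Kirchberg algebra with finitely generated K-groups. In this class there is a unique $\widehat A$ with $\widehat A\sim_{KK}D(C_{u_A})$ and $A\sim_{KK}D(C_{u_{\widehat A}})$. Exactly one of $[1_A]_0$ and $[1_{\widehat A}]_0$ is a torsion element. For $B$ in the same class, $\Pi(A)\cong\Pi(B)$ holds if and only if $B\cong A$ or $B\cong\widehat A$.
\end{thm}

\section{The weak homotopy type of $\BAut(A)$}
\subsection{Spaces of homomorphisms}
\begin{lem}\label{free}
Let $f:Y\to Z$ induce bijections $[S^n,Y]\to[S^n,Z]$ for all $n\geq0$. If all components of $Z$ are simple, then $f$ is a weak equivalence.
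\end{lem}
\begin{proof}
The case $n=0$ gives a bijection on $\pi_0$. Let $n\geq1$. An element of the kernel of $\pi_n(f)$ is freely null-homotopic, hence trivial. Given $b\in\pi_n(Z,f(y))$, choose $g:S^n\to Y$ with $fg$ freely homotopic to $b$. We can deform $g$ to a map based at $y$. Then $f_*[g]$ and $b$ differ by the action of $\pi_1(Z,f(y))$, so they are equal.
\end{proof}

\begin{prop}\label{maps}
For unital Kirchberg algebras $A,B$, the maps
\[\Hom_1(A,B)\to\Map_1(A,B),\qquad\Aut(A)\to\End(A)^\times\to\Map_1(A,A)^\times\]
are weak equivalences.
\end{prop}
\begin{proof}
For $C=A$ or $\C$, let $H(C)$ be the open and closed subspace of non-zero maps in $\Hom(C,B\otimes\K)$. A map $S^n\to H(C)$ is the same as a full $*$-homomorphism $C\to C(S^n)\otimes B\otimes\K$. Asymptotically unitarily equivalent maps into a stable algebra are homotopic, since the unitary group of its multiplier algebra is strictly path connected. Hence Thm. \ref{KP} and (\ref{cot}) show that $H(C)\to\Map(C,B\otimes\K)$ is bijective on $[S^n,-]$. The target is an infinite loop space, so this map is a weak equivalence by Lem. \ref{free}.

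Fix a rank one projection $e\in\K$ and consider
\[\xymatrix{
\Hom_1(A,B)\ar[r]\ar[d]&H(A)\ar[r]^-{\simeq}\ar[d]&\Map(A,B\otimes\K)\ar[d]\\
\{1_B\otimes e\}\ar[r]&H(\C)\ar[r]^-{\simeq}&\Map(\one,B\otimes\K).}\]
The middle map $\varphi\mapsto\varphi(1_A)$ is locally trivial, because projections close to a given one are conjugate to it by continuously varying unitaries. The left square is a pull-back, so the outer rectangle is homotopy cartesian. As $B\to B\otimes\K$ is a KK-equivalence, the first assertion follows.

A morphism of $\bN_{\one/}$ is invertible exactly when it is invertible in $\bN$. So $\End(A)^\times\to\Map_1(A,A)^\times$ is a weak equivalence. The target is a loop space, and hence the invertible elements of $[S^n,\End(A)]$ form $[S^n,\End(A)^\times]$. Thm. \ref{Dad} and Lem. \ref{free} finish the proof.
\end{proof}

Let $Q_A=\Sigma C_{u_A}$ be the cofiber of $u_A$. The space $\Map_1(A,A)$ is a non-empty fiber of a map of infinite loop spaces, so it is equivalent to the fiber $\Map(Q_A,A)$ over zero. This recovers Dadarlat's formula in the form
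\begin{equation}\label{pi}
\pi_i(\Aut(A))\cong KK(\Sigma^iQ_A,A),\quad i\geq1.
\end{equation}

\subsection{Bundles as local systems}
Let $X$ be a space and $\Delta_X$ the category of its singular simplices $\sigma:\Delta^n\to X$. For a locally trivial bundle $\cE$ of separable nuclear C*-algebras over $X$, let $\cE[\sigma]$ be the section algebra of the trivializable bundle $\sigma^*\cE$. The functor $\sigma\mapsto\cE[\sigma]$ sends each morphism of $\Delta_X^{\rm op}$ to a homotopy equivalence. Inverting all morphisms of $\Delta_X^{\rm op}$ yields the weak homotopy type of $X$. We therefore obtain a local system
\[\ell(\cE)\in\Fun(X,\bN),\]
compatibly with pull-backs and with $*$-homomorphisms of bundles. If $\cA$ has unital fiber $A$, the unital maps $\C\to\cA[\sigma]$ refine $\ell(\cA)$ to a map $X\to\cM_A$. For the universal bundle we denote this map by $\ell_A$.

\begin{thm}\label{moduli}
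For every unital Kirchberg algebra $A$, the map $\ell_A:\BAut(A)\to\cM_A$ is a weak equivalence.
\end{thm}
\begin{proof}
Let $\cP\to X$ be a principal $\Aut(A)$-bundle with associated bundle $\cA$. We claim that the homotopy fiber of $\ell(\cA):X\to\cM_A$ is weakly equivalent to $\cP$. The theorem follows, since the universal bundle has contractible total space.

The homotopy fiber over $A$ is the homotopy colimit over $\Delta_X^{\rm op}$ of the spaces $\Map_1(A,\cA[\sigma])^\times$ of equivalences. Let $\cP[\sigma]$ be the space of sections of $\sigma^*\cP$. It is a subspace of $\Hom_1(A,\cA[\sigma])$, which gives a natural transformation
\[\cP[\sigma]\to\Map_1(A,\cA[\sigma])^\times.\]
After trivializing and evaluating at a vertex, this becomes the map $\Aut(A)\to\Map_1(A,A)^\times$. So it is a weak equivalence by Prop. \ref{maps}.

The homotopy colimit of the $\cP[\sigma]$ is the realization of the following bisimplicial set. Its $(n,m)$-simplices are the maps $\Delta^n\times\Delta^m\to\cP$ whose projection to $X$ does not depend on the second variable. For fixed $m$, this is the singular complex of the space $\cP^{(m)}$ of maps $\Delta^m\to\cP$ with image in a single fiber. The inclusions $\cP\to\cP^{(m)}$ of constant maps are homotopy equivalences compatible with the simplicial operators. This proves the claim.
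\end{proof}

\section{The CW type of $\Aut(A)$}
Dadarlat and Pennig \cite{DP} proved that the automorphism group of a stabilized strongly self-absorbing algebra has CW type. They use the contractibility of the automorphism group of the unital algebra, which fails here. We instead use an approximation by neighborhoods, in the manner of shape theory.

\begin{dfn}
A unital Kirchberg algebra $A$ has property {\rm(F)} if there is a unital Kirchberg algebra $E$ such that
\begin{enumerate}
\item[\rm(a)] the map $\iota:A\ni a\mapsto a\otimes1\in A\otimes E$ has a left inverse in KK-theory, and
\item[\rm(b)] the functor $Y\mapsto KK(A,Y\otimes E)$ preserves sequential inductive limits of separable C*-algebras.
\end{enumerate}
\end{dfn}

If $A$ is dualizable, then $KK(A,Y)\cong K_0(D(A)\otimes Y)$ naturally in $Y$, with $D(A)$ nuclear. So $A$ has property (F) with $E=\cO_\infty$.

\begin{thm}\label{CW}
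If $A$ has property {\rm(F)}, then $\Aut(A)$ and $\BAut(A)$ have CW type.
\end{thm}

\begin{lem}\label{lc}
Let $N$ be a second countable locally compact Hausdorff space, and let $f,g:N\to\End(A)$ be homotopic. There is a continuous map $(z,t)\mapsto v_t(z)$ from $N\times[0,\infty)$ to the unitary group $U(A)$ such that, for each $a\in A$,
\[\|\Ad v_t(z)(g_z(a))-f_z(a)\|\to0\quad(t\to\infty)\]
uniformly on compact subsets of $N$.
\end{lem}
\begin{proof}
The algebra $C_0(N,A)$ is a separable, nuclear, $\cO_\infty$-stable, tight $N$-algebra. The maps $f,g$ define $C_0(N)$-linear endomorphisms $\tilde f,\tilde g$ of it. These are nuclear and strongly $\cO_\infty$-stable. They are $N$-full because they do not change the zero set of a function. Being $N$-equivariantly homotopic, they have the same class in $KK_{\rm nuc}(N;-,-)$.

By \cite[Thm. F]{G}, such maps are asymptotically Murray--von Neumann equivalent. That is, there is a norm continuous path of contractions $w_t\in C_b(N,A)$ with
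\[w_t\tilde g(b)w_t^*\to\tilde f(b),\quad w_t^*\tilde f(b)w_t\to\tilde g(b),\qquad b\in C_0(N,A).\]
Taking scalar valued $b$, we see that $w_tw_t^*$ and $w_t^*w_t$ tend to $1$ uniformly on compact sets. A partition of unity gives a continuous $\tau:N\to[0,\infty)$ such that $w_t(z)$ is invertible for $t\geq\tau(z)$. Let $v_t(z)$ be the unitary part of $w_{t+\tau(z)}(z)$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{CW}]
Write $G=\Aut(A)$. We factor $\id_G$, up to homotopy, through a space of CW type.

First, we construct endomorphisms parametrized by a neighborhood of $G$. Choose a null sequence $(a_k)$ with dense span in $A$. The map
\[j:G\ni\alpha\mapsto(\alpha(a_k))_k\in c_0(\mathbb N,A)\]
is continuous and has bounded image. Let $U_n$ be the open $1/n$-neighborhood of $j(G)$. Let $Y_n\subset C_b(U_n,A)$ be the unital C*-subalgebra generated by the coordinate functions. It is separable and consists of uniformly continuous functions.

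Evaluation at $j(\id)$ is a surjection $\pi_n:Y_n\to A$, and ${\rm ev}_{j(\alpha)}=\alpha\circ\pi_n$. Uniform continuity gives
\[\lim_m\|y|_{U_m}\|=\sup_\alpha\|y(j(\alpha))\|=\|\pi_n(y)\|,\quad y\in Y_n.\]
So $A=\varinjlim Y_n$ under the restriction maps. By (b), the class $KK(\iota)$ lifts to some $\xi\in KK(A,Y_n\otimes E)$. Increasing $n$, we may assume $\xi_*[1]_0=[1]_0$. Thm. \ref{KP} and (a) now give unital $*$-homomorphisms $\psi:A\to Y_n\otimes E$ and $\theta:A\otimes E\to A$ with
\[KK((\pi_n\otimes\id)\psi)=KK(\iota),\qquad KK(\theta\iota)=KK(\id_A).\]
For $x\in U_n$ put
\[\Phi_x:=\theta\circ({\rm ev}_x\otimes\id)\circ\psi\in\End(A).\]
Each function $x\mapsto\Phi_x(a)$ is uniformly continuous. We have $KK(\Phi_{j(\alpha)})=KK(\theta\iota\alpha)=KK(\alpha)$. Every point of $U_n$ is joined to $j(G)$ by a segment in $U_n$, so $\Phi$ takes values in $\End(A)^\times$.

Next, we pass to a polyhedron. Since $G$ is separable and metrizable, it has a countable star-finite cover by non-empty open sets $O$ with ${\rm diam}\,j(O)<1/n$ \cite[Sec. 5.3]{En}. The nerve $N$ of this cover is a countable locally finite simplicial complex. Let $\kappa:G\to N$ be given by a partition of unity. Let $q:N\to c_0(\mathbb N,A)$ be affine on simplices and send each vertex $O$ into $j(O)$.

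If $\alpha\in O_0\cap\dots\cap O_k$, then $q$ maps the corresponding simplex into the open $1/n$-ball about $j(\alpha)$. Thus $q(N)\subset U_n$, and the segment from $q\kappa(\alpha)$ to $j(\alpha)$ lies in $U_n$ and has length less than $1/n$. By uniform continuity, applying $\Phi$ along these segments gives a $*$-homomorphism $A\to C([0,1],C_b(G,A))$. Hence the families $\alpha\mapsto\Phi_{q\kappa(\alpha)}$ and $\alpha\mapsto\Phi_{j(\alpha)}$ have the same class in $KK(A,C_b(G,A))$.

The second family is the composition of $(\pi_n\otimes\id)\psi$ with
\[T:A\otimes E\to C_b(G,A),\qquad T(b)(\alpha)=\theta((\alpha\otimes\id)(b)).\]
So its class is that of $T\iota$, which is the family $\alpha\mapsto\theta\iota\alpha$. Thm. \ref{KP} gives continuous paths of unitaries $u_t\in C_b(G,A)$ and $s_t\in A$ such that, for $a\in A$,
\[\sup_\alpha\|\Ad u_t(\alpha)(\Phi_{q\kappa(\alpha)}(a))-\theta\iota\alpha(a)\|\to0,\qquad\|\Ad s_t(\theta\iota(a))-a\|\to0.\]

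Finally, we return to automorphisms. By Prop. \ref{maps}, the map $\Phi q:N\to\End(A)^\times$ is homotopic to a map $\beta:N\to G$. Take $v_t$ as in Lem. \ref{lc} for $f=\Phi q$ and $g=\beta$. Define
\[W_t(\alpha):=s_tu_t(\alpha)v_t(\kappa(\alpha)),\qquad h_t(\alpha):=\Ad W_t(\alpha)\circ\beta_{\kappa(\alpha)}\in G.\]
Then $\|h_t(\alpha)(a)-\alpha(a)\|$ is at most
\begin{align*}
&\|\Ad v_t(\kappa(\alpha))(\beta_{\kappa(\alpha)}(a))-\Phi_{q\kappa(\alpha)}(a)\|
+\|\Ad u_t(\alpha)(\Phi_{q\kappa(\alpha)}(a))-\theta\iota\alpha(a)\|\\
&\qquad+\|\Ad s_t(\theta\iota\alpha(a))-\alpha(a)\|.
\end{align*}
For each $\alpha_0\in G$, all three terms tend to zero as $(\alpha,t)\to(\alpha_0,\infty)$; for the first we use that $N$ is locally compact. So $h_\infty:=\id_G$ extends $h$ continuously to $G\times[0,\infty]$. The map $h_0$ factors through $U(A)\times N$. This space has CW type, since $U(A)$ is homotopy equivalent to an open subset of $A$. Hence $G$ is dominated by a CW-complex, and so has CW type \cite{Mi}.

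For the classifying space, pull back the universal bundle along a CW approximation $X\to\BAut(A)$. The result is a Hurewicz fibration whose base and fiber have CW type. Its total space therefore has CW type \cite{Sc}. Being weakly contractible, the total space is contractible, so the bundle is universal \cite[Thm. 7.5]{Do}. Thus $X\to\BAut(A)$ is a homotopy equivalence.
\end{proof}

\section{Bundles of the reciprocal algebras}
\subsection{Reciprocality as a functor}\label{dual}
Call a stable symmetric monoidal $\infty$-category $\bD$ rigid if its tensor product is exact in each variable and each object $Y$ has a dual $Y^\vee$. For a morphism $u:\one\to Y$ with fiber $e:C\to\one$, we define
\[\rho(u):=(e^\vee:\one\to C^\vee).\]

\begin{lem}\label{rho}
Let $\bD$ be rigid.
\begin{enumerate}
\item $\rho$ is an equivalence $(\bD_{\one/})^{\rm op}\to\bD_{\one/}$, it satisfies $\rho\rho(u)\simeq u$, and it commutes with exact symmetric monoidal functors.
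\item Let $Z$ be the maximal $\infty$-groupoid in $\bD_{\one/}$. There is a map $\rho:Z\to Z$ with $\rho\circ\rho\simeq\id$ whose effect on $[X,Z]$ is the operation $\rho$ of $\Fun(X,\bD)$.
\end{enumerate}
\end{lem}
\begin{proof}
Taking fibers is an equivalence $\bD_{\one/}\to\bD_{/\one}$, and duality is an equivalence $(\bD_{/\one})^{\rm op}\to\bD_{\one/}$. Both commute with exact symmetric monoidal functors. The dual of the fiber sequence $C\to\one\to Y$ is a fiber sequence $Y^\vee\to\one\to C^\vee$. Hence $\rho\rho(u)\simeq u^{\vee\vee}\simeq u$.

For a space $X$, the category $\Fun(X,\bD)$ is a limit of copies of $\bD$, so it is rigid \cite[Prop. 4.6.1.11]{Lu}. The equivalence classes of objects of $\Fun(X,\bD)_{\one/}=\Fun(X,\bD_{\one/})$ form the set $[X,Z]$. By statement 1, $\rho$ is an involution of this set, natural in $X$. Now apply the Yoneda lemma in the homotopy category of spaces.
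\end{proof}

Let $\bN^d\subset\bN$ consist of the dualizable objects. It is closed under tensor products, shifts and fibers, the dual of a fiber being the cofiber of the dual map. So $\bN^d$ is rigid. Def. \ref{rec} says precisely that $u_B\simeq\rho(u_A)$. Consequently $\widehat A$ exists and is unique, and the relation is symmetric.

A UCT algebra with finitely generated K-groups is dualizable \cite{KS}. For such $A$, the fiber sequence $A^\vee\to\one\to C_{u_A}^\vee$ shows that our $\widehat A$ is the algebra in Thm. \ref{Sog}.

\begin{rem}
By Prop. \ref{maps} and Lem. \ref{rho}, reciprocality is an anti-equivalence of the $\infty$-category of dualizable unital Kirchberg algebras with itself. In particular, $\Hom_1(A_1,A_2)$ and $\Hom_1(\widehat{A_2},\widehat{A_1})$ are weakly equivalent.
\end{rem}

\subsection{Proof of Thm. \ref{A}}\label{proofA}
Let $A,B$ be reciprocal. Lem. \ref{rho} for $\bN^d$ gives mutually inverse equivalences between $\cM_A$ and $\cM_B$. By Thm. \ref{moduli} and \ref{CW},
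\[r_{A,B}:=\ell_B^{-1}\circ\rho\circ\ell_A\]
is a well-defined homotopy class of homotopy equivalences, with inverse $r_{B,A}$. For bundles $\cA,\cB$ over a CW-complex $X$, we have $r_{A,B}[\cA]=[\cB]$ if and only if
\begin{equation}\label{char}
\ell(\cB)\simeq\rho(\ell(\cA))\quad\text{in }\Fun(X,\bN^d)_{\one/}.
\end{equation}

It remains to compare $r_{A,B}$ with $R_{A,B}$. Let $X$ be a finite CW-complex, and identify bundles with their section algebras. We recall the construction in \cite[Sec. 5.1]{S2}. Let $e:\mathcal C\to C(X)$ be the evaluation on the mapping cone of $C(X)\to\cA$. One takes a locally trivial bundle $\cB^s$ with fiber $B\otimes\K$ and a duality class
\[\mu\in KK_X(C(X),\mathcal C\otimes_{C(X)}\cB^s)=K_0(\mathcal C\otimes_{C(X)}\cB^s).\]
One then chooses a full properly infinite projection $p\in\cB^s$ with $[p]_0=(e\otimes\id)_*\mu$. The class $R_{A,B}[\cA]$ is that of $\cB=p\cB^sp$.

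We need three properties of $\ell$.
\begin{enumerate}
\item[(i)] The algebra $\mathcal C[\sigma]$ is the mapping cone of $C(\Delta^n)\to\cA[\sigma]$, naturally in $\sigma$. Hence $\ell(\mathcal C)\xrightarrow{e}\one\to\ell(\cA)$ is a fiber sequence.
\item[(ii)] The maps $\cE[\sigma]\otimes\cE'[\sigma]\to(\cE\otimes_{C(X)}\cE')[\sigma]$ restrict from $\Delta^n\times\Delta^n$ to the diagonal, so they are homotopy equivalences. Hence $\ell(\cE)\otimes\ell(\cE')\simeq\ell(\cE\otimes_{C(X)}\cE')$, naturally in both bundles and compatibly with $\ell(C(X))\simeq\one$.
\item[(iii)] Through the restrictions $\cE\to\cE[\sigma]$, a class $y\in K_0(\cE)$ defines a morphism $\bar y:\one\to\ell(\cE)$. This is natural in $\cE$, and the class of the unit gives the unit morphism.
\end{enumerate}

By (ii) and (iii), $\mu$ gives $\bar\mu:\one\to\ell(\mathcal C)\otimes\ell(\cB^s)$, and hence by duality a morphism $\gamma:\ell(\mathcal C)^\vee\to\ell(\cB^s)$. Each $\mu_x$ is a duality class. So $\gamma$ is an equivalence at each point of $X$, and is thus an equivalence. Moreover
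\[\gamma\circ e^\vee\simeq(e\otimes\id)\circ\bar\mu\simeq\overline{[p]_0}.\]
The inclusion $\cB\subset\cB^s$ induces an equivalence $\ell(\cB)\to\ell(\cB^s)$ carrying the unit morphism to $\overline{[p]_0}$. Together with (i), this proves (\ref{char}).\qed

\medskip
Cor. \ref{Acor} follows. Indeed, locally trivial bundles over paracompact Hausdorff spaces are numerable, and a homotopy equivalence of connected CW-complexes is homotopic to a based homotopy equivalence.

\section{Kirchberg algebras with the same classifying space}
\subsection{The $\Lambda$-reciprocal algebra}\label{local}
Fix a unital subring $\Lambda\subset\Q$, and let $P$ be the set of primes invertible in $\Lambda$. Let $\one_\Lambda\in\bN_{\one/}$ be the UCT object with K-theory $(\Lambda,1,0)$. By the K\"unneth theorem, $\one\to\one_\Lambda$ becomes an equivalence after tensoring with $\one_\Lambda$.

Call $Y\in\bKK$ local if $Y\to Y\otimes\one_\Lambda$ is an equivalence. By \cite[Prop. 4.8.2.7]{Lu}, the local objects form a symmetric monoidal $\infty$-category with unit $\one_\Lambda$. The functor $-\otimes\one_\Lambda$ to this category is exact and symmetric monoidal, and
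\begin{equation}\label{adj}
\Map(Y'\otimes\one_\Lambda,Y)\simeq\Map(Y',Y)\quad\text{for local }Y.
\end{equation}

Let $\bD_\Lambda$ consist of the UCT objects whose K-groups are finitely generated $\Lambda$-modules. Each of them has the form $Y\otimes\one_\Lambda$ with $Y\in\bD_\Z$, so $\bD_\Lambda$ is rigid with unit $\one_\Lambda$. By (\ref{adj}), its slice under $\one_\Lambda$ is a full subcategory of $\bN_{\one/}$. We write $\rho_\Lambda$ for the operation of Lem. \ref{rho} on this slice.

Let $A$ be $\Lambda$-finite. Each $K_i(A)$ is uniquely the sum of a finitely generated $\Lambda$-module and a finite $P$-torsion group. The UCT gives a corresponding decomposition
\[A\simeq A'\times A''\quad\text{in }\bN_{\one/},\]
where $A'\in\bD_\Lambda$ and $K_*(A'')$ is finite and $P$-torsion. Both factors are unique up to equivalence.

\begin{dfn}
The $\Lambda$-reciprocal algebra $A^\Lambda$ is the unital Kirchberg algebra representing $\rho_\Lambda(A')\times A''$.
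\end{dfn}

It is again $\Lambda$-finite, and $(A^\Lambda)^\Lambda\cong A$.

\begin{prop}\label{split}
A $\Lambda$-finite algebra $A$ has property {\rm(F)} and satisfies
\[\Pi(A)\cong\Pi(A')\oplus\Pi(A''),\qquad\BAut(A)\simeq\BAut(A^\Lambda).\]
\end{prop}
\begin{proof}
By the UCT, $KK(A'',A'')$ is a finite $P$-torsion group. Choose a positive integer $m$, invertible in $\Lambda$, which annihilates it. Multiplication by $m$ is invertible on $A'$ and zero on $A''$.

Let $E$ represent $\one_\Lambda\times\cO_{m+1}$, and recall that $\one\to\cO_{m+1}$ is the cofiber of $m:\one\to\one$. We have $A'\otimes\cO_{m+1}\simeq0\simeq A''\otimes\one_\Lambda$. So $\iota$ is the sum of the equivalence $A'\to A'\otimes\one_\Lambda$ and the map $A''\to A''\otimes\cO_{m+1}$. The latter has a left inverse because $m\cdot\id_{A''}=0$. This proves (a).

Write $A'\simeq A_0\otimes\one_\Lambda$ with $A_0\in\bD_\Z$. Since $KK(A',Y\otimes\cO_{m+1})=0$, formula (\ref{adj}) gives
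\[KK(A,Y\otimes E)\cong KK(A_0,Y\otimes\one_\Lambda)\oplus KK(A'',Y\otimes E)\]
naturally in $Y$. As $A_0$ and $A''$ are dualizable, (b) follows.

On the homotopy groups of $\Map(A',A'')$ and $\Map(A'',A')$, multiplication by $m$ is both invertible and zero. So these spaces are contractible, and
\[\Map_1(A,A)\simeq\Map_1(A',A')\times\Map_1(A'',A'').\]
Hence the product map $\cM_{A'}\times\cM_{A''}\to\cM_A$ is an equivalence, which gives the formula for $\Pi(A)$. The same holds for $A^\Lambda$, and $\cM_{A'}\simeq\cM_{\rho_\Lambda(A')}$ by Lem. \ref{rho}. Thus $\cM_A\simeq\cM_{A^\Lambda}$. Now apply Thm. \ref{moduli} and \ref{CW}.
\end{proof}

\subsection{Proof of Thm. \ref{B}}\label{proofB}
Statement 3 implies 1 by Prop. \ref{split} and Thm. \ref{CW}.

Assume 1. The space of maps $S^n\to\Aut(A)$ has CW type \cite{Mi}, so its path components are open. It is also separable and metrizable, so it has countably many components. For a topological group, $\pi_n$ injects into the set of free homotopy classes. This proves 2.

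Assume 2. By (\ref{pi}), the groups $KK_*(Q_A,A)$ are countable. So are the groups $K_*(A)$, and hence $KK_*(A,A)$ by the long exact sequence of $\one\to A\to Q_A$. By the UCT, $\Hom(L,L)$ and $\Ext(L,L)$ are countable for $L=K_0(A)\oplus K_1(A)$. Lem. \ref{ab} shows that $L$ is the sum of a finite group and some $\Lambda^n$.

Each $K_i(A)$ therefore has a finite torsion subgroup, which splits off. The quotient by it is a direct summand of $\Lambda^n$, hence a free $\Lambda$-module. This proves 3.\qed

\subsection{Proof of Thm. \ref{C}}\label{proofC}
We reduce to Thm. \ref{Sog} by choosing suitable integral forms.

\begin{lem}\label{int}
For every $u:\one\to A'$ with $A'\in\bD_\Lambda$, there is a unital UCT Kirchberg algebra $A_0$ with finitely generated K-groups such that $\Pi(A_0)$ has no $P$-torsion and
\[A'\simeq A_0\otimes\one_\Lambda,\quad\rho_\Lambda(A')\simeq\widehat{A_0}\otimes\one_\Lambda,\quad\Pi(A')\cong\Pi(A_0)\otimes\Lambda.\]
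The first two equivalences are in $\bN_{\one/}$.
\end{lem}
\begin{proof}
Write $K_i(A')=\Lambda^{n_i}\oplus T_i$, where $T_i$ is finite and has no $P$-torsion. Since $\Lambda$ is a principal ideal domain, we may assume $[u]=((k,0,\dots,0),t)$, where $k$ is zero or a positive integer with no factor in $P$. Let $A_0$ have K-groups $\Z^{n_i}\oplus T_i$ and the same unit class. This gives the first equivalence, and Lem. \ref{rho} gives the second.

The torsion subgroup of $K_0(Q_{A_0})=K_0(A_0)/\langle[1]_0\rangle$ has order $k|T_0|$ if $k>0$, and order dividing $|T_0|$ otherwise. The torsion subgroup of $K_1(Q_{A_0})$ is $T_1$. So $KK_*(Q_{A_0},A_0)$ has no $P$-torsion by the UCT.

Finally, (\ref{adj}) gives $\Map_1(A',A')\simeq\Map_1(A_0,A')$. The homotopy groups of this space are $KK_*(Q_{A_0},A_0\otimes\one_\Lambda)\cong KK_*(Q_{A_0},A_0)\otimes\Lambda$.
\end{proof}

\begin{lem}\label{same}
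Let $A,B$ be $\Lambda$-finite.
\begin{enumerate}
\item $A^\Lambda\not\cong A$. If $K_*(A)$ is finite, then $K_0(A^\Lambda)$ modulo torsion is isomorphic to $\Lambda$.
\item $\Pi(A)$ is the sum of a finite group and some $\Lambda^N$. It is finite if and only if $A$ or $A^\Lambda$ has finite K-groups.
\item If $\Pi(A)\cong\Pi(B)$, then $B\cong A$ or $B\cong A^\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $A_0,B_0$ as in Lem. \ref{int} for $A',B'$. Exactly one of $A_0,\widehat{A_0}$ has a torsion unit class, so the same holds for $A,A^\Lambda$. If $K_*(A_0)$ is finite, the fiber sequence $A_0^\vee\to\one\to\widehat{A_0}$ shows that $K_0(\widehat{A_0})$ has rank one. This proves 1.

The group $\Pi(A'')$ is finite and $P$-torsion by (\ref{pi}). Also by (\ref{pi}), $\Pi(A_0)$ is $K_*(\widehat{A_0}\otimes A_0)$ up to a shift of degree. So 2 follows from Prop. \ref{split}, Lem. \ref{int} and the K\"unneth theorem.

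For 3, note that $\Pi(A'')$ is the $P$-torsion subgroup of $\Pi(A)$. Thus $\Pi(A'')\cong\Pi(B'')$ and $\Pi(A')\cong\Pi(B')$. The algebra $B''$ has finite K-groups, while $\widehat{A''}$ does not. So Thm. \ref{Sog} gives $B''\cong A''$.

A finitely generated abelian group without $P$-torsion is determined up to isomorphism by its tensor product with $\Lambda$. Hence $\Pi(A_0)\cong\Pi(B_0)$, and $B_0$ is $A_0$ or $\widehat{A_0}$ by Thm. \ref{Sog}. Therefore $B'$ is $A'$ or $\rho_\Lambda(A')$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{C}]
By Lem. \ref{same}, the two lists are well-defined and have no repetitions; here we use that distinct subrings of $\Q$ are non-isomorphic as groups. By Prop. \ref{split}, each listed algebra has a classifying space homotopy equivalent to $\BAut(A)$. Any such homotopy equivalence gives $\Pi(A)\cong\Pi(B)$.

It remains to show that $\Pi(A)\cong\Pi(B)$ puts $B$ on the list. By Thm. \ref{B}, the algebra $B$ is $\Gamma$-finite for some $\Gamma$.

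Suppose that $\Pi(A)$ is infinite. Dividing by torsion gives $\Lambda^N\cong\Gamma^N$ with $N>0$, so $\Lambda=\Gamma$. Then Lem. \ref{same} shows that $B$ is $A$ or $A^\Lambda$.

Suppose that $\Pi(A)$ is finite. One of $B,B^\Gamma$ has finite K-groups; call it $F_1$. We have $\Pi(F_1)\cong\Pi(F)$. Since $\widehat F$ has infinite K-theory, Thm. \ref{Sog} gives $F_1\cong F$. Thus $B$ is $F$ or $F^\Gamma$.
\end{proof}

\begin{ex}
For $\Gamma\subset\Q$ and $n\geq1$, write $n=n'n''$, where $n''$ is the largest divisor of $n$ invertible in $\Gamma$. The fiber of $\one_\Gamma\to\cO_{n'+1}$ is the self-dual map $n':\one_\Gamma\to\one_\Gamma$. Hence a unital UCT Kirchberg algebra $B\not\cong\cO_{n+1}$ satisfies $\BAut(B)\simeq\BAut(\cO_{n+1})$ if and only if, for some $\Gamma$,
\[(K_0(B),[1_B]_0,K_1(B))\cong(\Gamma\oplus\Z/n'',\,(n',1),\,0).\]
The choice $\Gamma=\Z$ gives $\mathbb{M}_n(\cO_\infty)$.
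\end{ex}

\subsection{Uncountable homotopy groups}\label{sharp}
Two examples show that the hypothesis on $A$ in Thm. \ref{C} cannot be dropped. Let $\mathfrak V$ be the rational vector space of the cardinality of the continuum.

\begin{ex}
Let $V$ be a rational vector space of countably infinite dimension. For $n=1,2$, let $A_n$ be the UCT algebra with K-theory $(\Q^n,e_1,V)$. By (\ref{pi}) and the UCT, $\pi_i(\Aut(A_n))\cong\mathfrak V$ for all $i\geq1$.

The map $\pi_1\Map(A_n,A_n)\to\pi_1\Map(\one,A_n)=V$ is onto. So Prop. \ref{maps} gives
\[\pi_0(\Aut(A_1))\cong GL(V),\qquad\pi_0(\Aut(A_2))\cong(\Q\rtimes\Q^\times)\times GL(V).\]
The second group has a non-central element with countable conjugacy class, and the first does not. Indeed, for non-scalar $g\in GL(V)$, choose $x$ with $x,gx$ independent. The maps $y\mapsto y+\varphi(y)x$ with $\varphi(x)=0$ form an uncountable subgroup which meets the centralizer of $g$ trivially. Hence $\BAut(A_1)$ and $\BAut(A_2)$ are not weakly equivalent.
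\end{ex}

\begin{ex}
Let $W$ be a rational subspace of the $p$-adic numbers $\Q_p$ containing $1$, of finite dimension $d\geq2$. Put $L=W\cap\Z_p$, and let $A$ be the UCT algebra with K-theory $(L,1,0)$.

The group $L/\Z$ is uniquely $p$-divisible, so $\Hom(L/\Z,\Z_p)=\Ext(L/\Z,\Z_p)=0$. Since $\Z_p/L\cong\Q_p/W$, we obtain
\[\Hom(L/\Z,L)=0,\qquad\Ext(L/\Z,L)\cong\Hom(L/\Z,\Q_p/W)\cong\mathfrak V.\]
By Prop. \ref{maps} and the UCT, $\BAut(A)$ has homotopy group $\mathfrak V$ in each positive even degree, and no others. Products of the spaces $K(\mathfrak V,2i)$ have no odd rational homology, so all Postnikov invariants vanish inductively. The weak homotopy type of $\BAut(A)$ is therefore independent of $W$. As $d$ varies, we get infinitely many non-isomorphic algebras with infinite $\Pi(A)$ and weakly equivalent classifying spaces.
\end{ex}

\section{Appendix}
\begin{lem}\label{ab}
Let $L$ be a countable abelian group such that $\Hom(L,L)$ and $\Ext(L,L)$ are countable. Then $L\cong\Lambda^n\oplus T$ for a unital subring $\Lambda\subset\Q$ and a finite group $T$.
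\end{lem}
\begin{proof}
We use three standard facts. If $M'\subset M$, then $\Ext(M',L)$ is a quotient of $\Ext(M,L)$. One has $\Ext(\bigoplus_i\Z/p_i,L)=\prod_iL/p_iL$. A torsion group with finite socle is finite unless it contains a Pr\"ufer group $\Z(p^\infty)$.

Let $T$ be the torsion subgroup of $L$. It contains no Pr\"ufer group, since that would be a direct summand of $L$ with uncountably many endomorphisms. So a non-zero $p$-primary component of $T$ is not divisible, and this forces $pL\neq L$. Since $\Ext({\rm soc}\,T,L)$ is countable, the socle of $T$ is finite. Thus $T$ is finite and splits off. We may now assume that $L$ is torsion-free and non-zero.

Put $\Lambda=\Z[1/p:pL=L]$, so that $L$ is a $\Lambda$-module. Let $H\subset L$ be a submodule of finite rank, and let $H_0\subset H$ be a free abelian subgroup of the same rank. The exact sequence
\[\Hom(H_0,L)\to\Ext(H/H_0,L)\to\Ext(H,L)\]
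shows that $\Ext(H/H_0,L)$ is countable. The group $M=H/\Lambda H_0$ is isomorphic to the sum of the $p$-primary components of $H/H_0$ with $pL\neq L$. So $\Ext(M,L)$ is countable, and the socle of $M$ is finite as before.

If $pL\neq L$, then $\Ext(\Z(p^\infty),L)$ maps onto $\varprojlim L/p^kL$. This limit is uncountable because $p^kL/p^{k+1}L\cong L/pL\neq0$ for all $k$. Hence $M$ contains no Pr\"ufer group and is finite. It follows that $H$ is finitely generated over $\Lambda$.

Now $L$ is the union of an increasing sequence of pure submodules of finite rank. Their successive quotients are finitely generated and torsion-free, hence free. So $L$ is a free $\Lambda$-module. Its rank is finite because $\Hom(L,L)$ is countable.
\end{proof}

\end{document}
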